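\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lev}{lev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\title{Capacitated domination is hard to solve\\ but easy to approximate on graphs with small separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that \textsc{Capacitated Dominating Set}, with arbitrary hard capacities, has a polynomial-time approximation scheme on planar graphs, on graphs excluding a fixed minor, and more generally on every class with strongly sublinear separators. The same holds for \textsc{Capacitated Red-Blue Dominating Set} (that is, set cover with hard capacities) and \textsc{Capacitated Vertex Cover}. No capacity is exceeded and no vertex is used twice. For domination, such a scheme was known without capacities (Har-Peled and Quanrud), and on planar graphs with capacities bounded by a constant (Becker). We start from the alternating path argument by which Bodlaender, Cornelissen and van der Wegen solve the problem on graphs of bounded tree partition width, and use it to buy spare capacity at a sparse set of vertices. The algorithm is a local search that is rewarded for keeping such spare capacity. We also show that ordinary local search fails on these classes, and that the result does not extend to vertex weights unless $\mathrm{P}=\mathrm{NP}$.
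\end{abstract}

\section{Introduction}

\paragraph*{The separator paradigm}
Many problems that are hard to approximate in general have a \emph{polynomial-time approximation scheme} (PTAS) on planar graphs: for each fixed $\varepsilon>0$, a solution within a factor $1+\varepsilon$ of the optimum can be found in polynomial time. The usual reason is that the instance can be cut at few places, and that the damage can be repaired on the spot. This underlies Baker's method \cite{Baker}, and the analysis of local search by Chan and Har-Peled \cite{CH} and by Mustafa and Ray \cite{MR}.

Hard capacities are an obstacle to this reasoning. Adding a separator vertex to the solution does not separate anything, because the two sides still compete for its capacity. Dropping the vertices that it would dominate does not help either, since there may be far more of them than there are vertices in an optimal solution.

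\paragraph*{Three sample problems}
In the following problems a vertex can be chosen at most once, which is what makes the capacities \emph{hard}.

\begin{verse}
{\sc Capacitated Dominating Set} (CDS)\\
{\bf Given:} Graph $G=(V,E)$, capacities $c\colon V\to\Z_{\geq0}$\\
{\bf Task:} Find a smallest $S\subseteq V$ such that each vertex outside $S$ can be assigned to a neighbour in $S$, with at most $c(v)$ vertices assigned to each $v\in S$.
\end{verse}

\begin{verse}
{\sc Capacitated Red-Blue Dominating Set} (CRBDS)\\
{\bf Given:} Bipartite graph $G=(R\sqcup B,E)$, capacities $c\colon R\to\Z_{\geq0}$\\
{\bf Task:} Find a smallest $S\subseteq R$ such that each vertex of $B$ can be assigned to a neighbour in $S$, with at most $c(v)$ vertices assigned to each $v\in S$.
\end{verse}

\begin{verse}
{\sc Capacitated Vertex Cover} (CVC)\\
{\bf Given:} Graph $G=(V,E)$, capacities $c\colon V\to\Z_{\geq0}$\\
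{\bf Task:} Find a smallest $S\subseteq V$ such that each edge can be assigned to an endpoint in $S$, with at most $c(v)$ edges assigned to each $v\in S$.
\end{verse}

\paragraph*{Graph classes}
A class $\C$, closed under subgraphs, has \emph{strongly sublinear separators} if there are constants $\kappa,\delta>0$ such that every $n$-vertex graph in $\C$ has a set of at most $\kappa n^{1-\delta}$ vertices whose deletion leaves components of at most $2n/3$ vertices. These are the classes of polynomial expansion \cite{DN}. Examples are the graphs excluding a fixed minor \cite{AST}, and intersection graphs of objects of low density in a fixed dimension \cite{HQ}.

\paragraph*{Main result: hard capacities are easy to approximate}

\begin{theorem}\label{thm:main}
\textsc{Capacitated Dominating Set}, \textsc{Capacitated Red-Blue Dominating Set} and \textsc{Capacitated Vertex Cover} have a deterministic PTAS on every class of graphs with strongly sublinear separators.
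\end{theorem}

On general graphs, Wolsey's greedy algorithm has a logarithmic ratio for all three problems \cite{Wolsey}. For CVC, Chuzhoy and Naor obtained ratio $3$ \cite{CN}, and Gandhi et al.\ ratio $2$ \cite{GHKKS}. For CRBDS, Kao \cite{Kao} and Wong \cite{Wong} obtained a ratio equal to the largest degree in $B$. Kao, Chen and Lee \cite{KCL} studied planar domination with \emph{soft} capacities, where a vertex may be chosen repeatedly.

Two earlier results are closest to ours. Har-Peled and Quanrud \cite{HQ} proved Theorem~\ref{thm:main} in the absence of capacities. Becker \cite{Becker} gave a PTAS for hard capacities on planar graphs, provided that the capacities are bounded by a constant. To our knowledge, it was open whether CDS or CRBDS with unbounded capacities has a PTAS, even on planar graphs. We claim no novelty for CVC on planar graphs, for which see the discussion by Lampis and Vasilakis \cite{LV}.

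The proof develops an idea of Bodlaender, Cornelissen and van der Wegen \cite[Section 5]{BCW}. They show that CDS, although hard for treewidth, is fixed parameter tractable for tree partition width and for stable gonality. In their setting, many parts of the graph interact only through a few shared vertices. An alternating path between two solutions shows that one more demand at the boundary costs at most one more vertex, and the parts are then combined by an integer program with few constraints. We prove a bulk version of their alternating path lemma: at any sparse set of vertices, a fixed \emph{fraction} of the demand can be rerouted cheaply (Lemma~\ref{lem:home}). This lets us turn these vertices into shared resources, which we call hubs. The integer program is replaced by a price for the capacity of each hub.

Several other ingredients are borrowed. Path decompositions of the difference of two assignments are standard in local search for capacitated facility location \cite{KPR,CW}. Grouping exchanges by means of separators is the method of \cite{CH,MR,HQ}. Searching with an objective other than the true one is non-oblivious local search \cite{KMSV}, and our extra term is the logarithmic barrier of interior point methods.

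\paragraph*{Limits of the result}
Planar CDS is $\mathrm{W}[1]$-hard for the solution size \cite{BLP}. Hence the running time in Theorem~\ref{thm:main} cannot be improved to $F(\varepsilon)n^{O(1)}$, with $F$ computable, unless $\mathrm{FPT}=\mathrm{W}[1]$. We add two further limitations.

\begin{theorem}\label{thm:limits}
There is a class of graphs, closed under subgraphs and with separators of size $O(\sqrt n)$, on which the following hold for \textup{CRBDS}.
\begin{enumerate}
\item For every $g$, some instance has a solution of more than $1.9$ times the optimal size that cannot be improved by changing at most $g$ vertices.
\item The version with vertex weights in $\{0,1\}$ has no polynomial-time constant-factor approximation, unless $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:transform} reduces the three problems to a common one and proves the rerouting lemma. The algorithm is in Section~\ref{sec:algorithm}, and its main estimate is proven in Section~\ref{sec:analysis}. Theorem~\ref{thm:limits} is proven in Section~\ref{sec:hardness}.

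\section{Preliminaries}

\subsection{Conventions and notations}
Graphs are finite and simple, and $n$ is the number of vertices of the input graph. Capacities above $n$ may be lowered to $n$, and we assume this has been done. Feasibility of an instance can be tested by a matching algorithm, so we assume that a solution exists.

\subsection{Separators and shallow packings}

\begin{definition}
A graph $G'$ is an \emph{$\omega$-packing} of $G$ if there are sets $W_v\subseteq V(G)$, one for each $v\in V(G')$, such that
\begin{itemize}
\item each $G[W_v]$ is connected and has radius at most $\omega$;
\item each vertex of $G$ lies in $W_v$ for at most $\omega$ vertices $v$;
\item if $uv\in E(G')$, then $W_u$ and $W_v$ intersect or are joined by an edge of $G$.
\end{itemize}
We write $\C_\omega$ for the class of $\omega$-packings of graphs in $\C$.
\end{definition}

We use the following known facts, see Dvo\v{r}\'ak and Norin \cite{DN} and Har-Peled and Quanrud \cite{HQ}. The third goes back to Frederickson \cite{Fred}.

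\begin{theorem}\label{thm:sep}
Let $\C$ have strongly sublinear separators.
\begin{enumerate}
\item For every $\omega$, the class $\C_\omega$ has strongly sublinear separators.
\item There is a constant $d$ such that $|E(G)|\leq d|V(G)|$ for all $G\in\C$.
\item For every $\eta>0$ there is a constant $r$ such that for each $G\in\C$ one can compute in polynomial time sets $V_1,V_2,\ldots$ \textup{(}\emph{regions}\textup{)} of at most $r$ vertices each, with every vertex and every edge inside some region, and $\sum_j|V_j|\leq(1+\eta)|V(G)|$.
\end{enumerate}
\end{theorem}

In the third statement, at most $\eta|V(G)|$ vertices lie in several regions, and deleting them leaves components of at most $r$ vertices.

\subsection{Problem definition}
We work with a slight extension of CRBDS, in which some red vertices come in pairs. We call the vertices of $R$ \emph{facilities} and those of $B$ \emph{clients}.

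\begin{verse}
{\sc Paired Capacitated Cover} (PCC)\\
{\bf Given:} Graph $G=(R\sqcup B,E)$ in which $B$ is independent and each component of $G[R]$ (a \emph{site}) has at most two vertices; capacities $c\colon R\to\Z_{\geq0}$\\
{\bf Task:} Find a union of sites $S$, with $|S|$ minimum, that has an \emph{assignment}: a map $f\colon B\to S$ with $bf(b)\in E$ for all $b$ and $|f^{-1}(v)|\leq c(v)$ for all $v$.
\end{verse}

A union of sites that has an assignment is a \emph{solution}. A \emph{service} on $S\subseteq R$ is a family of reals $x_{vb}\geq0$, one for each edge between a facility $v$ and a client $b$, that vanishes for $v\notin S$. Put $\load_x(v)=\sum_bx_{vb}$. Client $b$ \emph{receives} $\sum_vx_{vb}$.

\begin{lemma}\label{lem:hall}
Let $S$ be a union of sites. If $S$ has a service in which every client receives at least $1$ and $\load_x(v)\leq c(v)+\frac1{2n}$ for all $v$, then $S$ is a solution.
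\end{lemma}

\begin{proof}
For every $B'\subseteq B$, the neighbours of $B'$ in $S$ have total capacity at least $|B'|-\frac12$, hence at least $|B'|$. Apply Hall's theorem.
\end{proof}

\section{Transformations between problems and between solutions}\label{sec:transform}

\subsection{From the three problems to \textsc{Paired Capacitated Cover}}

\begin{lemma}\label{lem:reduce}
To prove Theorem~\ref{thm:main}, it suffices to give a PTAS for \textup{PCC} on every class with strongly sublinear separators.
\end{lemma}

\begin{proof}
CRBDS is the case of PCC in which all sites are single vertices.

For CDS, replace each vertex $v$ by a client $b_v$ and a site $\{v',v''\}$. Here $v'$ has capacity $c(v)$ and is adjacent to $b_u$ for all neighbours $u$ of $v$, while $v''$ has capacity $1$ and is adjacent to $b_v$. A set of vertices is a capacitated dominating set if and only if its sites form a solution. Sizes are doubled, and the new graph is a $3$-packing of the old one.

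CVC is CRBDS on the incidence graph. By Theorem~\ref{thm:sep}(2), the input graph has an orientation with outdegrees at most $2d$. Representing each edge by its tail shows that the incidence graph is a $(2d+1)$-packing. In both cases, Theorem~\ref{thm:sep}(1) applies.
\end{proof}

\begin{remark}
The transformation of CDS in \cite{BCW} uses a single red vertex of capacity $c(v)+1$. That vertex could spend its additional unit on a neighbour of $v$ instead of on $v$. We introduced pairs to exclude this.
\end{remark}

\subsection{From one solution towards another}

From now on, we fix a class $\C$ with strongly sublinear separators, and an instance of PCC with $G\in\C$. Let $d\geq1$ be an integer that satisfies Theorem~\ref{thm:sep}(2) for $\C_2$. \emph{Until the end of Section~\ref{sec:analysis}, the constants hidden in $O(\cdot)$ depend only on $d$.}

Fix a solution $A_0$ of size $k$, with assignment $h$. We call $h(b)$ the \emph{home} of $b$, and put $B_a=h^{-1}(a)$ for every facility $a$. Note that $|B_a|\leq c(a)$.

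Given a second solution $A^*$ with assignment $f$, let $D$ be the following graph on $R$. It contains the edges of $G[R]$, and it joins $u$ to $v\neq u$ whenever $u$ is adjacent to a client $b$ with $v\in\{f(b),h(b)\}$. The sets $\{v\}\cup f^{-1}(v)\cup B_v$ show that $D\in\C_2$.

\begin{lemma}\label{lem:home}
Suppose $|A^*|\leq k$. Let $P\supseteq A_0$ be a union of sites, and let $H\subseteq P$, $B'\subseteq B$ and $0<\eta<1$. There is a union of sites $A^+$ with
\[
A^*\cup H\subseteq A^+\subseteq A^*\cup P,\qquad |A^+\setminus A^*|=O(|B'|+|H|+\eta k),
\]
and a service $z$ on $A^+$ such that
\begin{enumerate}
\item $\load_z(v)\leq c(v)$ for all $v$;
\item each client $b$ receives exactly $1$, all of it from $f(b)$ and $h(b)$;
\item $z_{h(b)b}=1$ if $b\in B'$, and $z_{h(b)b}\geq\eta$ if $h(b)\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first step is the alternating path argument of \cite{BCW}. Start from $f$, and move a client of $B'$ to its home $a$. If this overloads $a$, then $a$ has a client outside $B_a$. Move that client to its home, and continue. Clients only ever move home, so the process stops. Only the last facility reached can have been unused before. After treating all of $B'$, we have an assignment $f'$ with $f'(b)\in\{f(b),h(b)\}$ that uses at most $|B'|$ facilities outside $A^*$.

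For the second step, consider the flow that sends one unit from $f'(b)$ to $h(b)$ for each client with $f'(b)\neq h(b)$. After merging parallel arcs, it is supported on $O(k)$ edges of $D[A^*\cup A_0]$. Decompose it into $O(k)$ weighted cycles and paths, where each path leads from a facility that has more clients under $f'$ than under $h$ to one that has fewer. To \emph{execute} a fraction of an arc is to move that fraction of each of its clients home.

Execute a fraction $\eta$ of every cycle. Of every path that meets $H$, execute a fraction $\eta$ up to its last vertex in $H$. For $a\in H$, suppose that $n_a$ paths, of total weight $W_a$, have $a$ as their last vertex in $H$ and do not end there. The $\lceil\eta n_a\rceil$ heaviest of them have weight at least $\eta W_a$. Execute a common fraction of their parts after $a$, so that exactly $\eta W_a$ leaves $a$ along them. Let $z$ be the resulting service.

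Every arc into $H$ is executed with fraction exactly $\eta$, which gives (3). The load of $a\in H$ is $1-\eta$ times its load under $f'$, plus $\eta$ times its load under $h$. Outside $H$, loads change only at the ends of paths, and so stay between the loads under $f'$ and $h$. This gives (1), and (2) is clear. Apart from $H$ and the facilities used by $f'$, only the ends of the selected paths have positive load. These lie in $A_0$, and there are at most $\sum_a\lceil\eta n_a\rceil\leq|H|+O(\eta k)$ of them. Let $A^+$ consist of $A^*$ and the sites of all facilities just mentioned.
\end{proof}

\section{An algorithm for \textsc{Paired Capacitated Cover}}\label{sec:algorithm}

\subsection{A high level overview}

It suffices to find a solution smaller than $A_0$ whenever $A_0$ is far from optimal. The difference between two solutions consists of linearly many weighted alternating paths. If few paths pass through each vertex, then separators group them into exchanges of bounded size, and local search succeeds. The difficulty lies in vertices that carry many paths.

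Suppose such a vertex has a reserve of capacity that is large compared to a single path. Then the path can be cut there. Its first half draws on the reserve, and its second half adds to it. The halves may go to different exchanges, because one pays the price that the other earns. We therefore select a sparse set of \emph{hubs}, and reward the logarithm of their spare capacity. There are several levels of hubs, so that we can choose a level with few paths that are neither local nor easy to cut.

The hubs are selected in advance, from a set of $O(k)$ facilities. The search can open other facilities, and these too may carry many paths. They get a reserve in a different way: clients whose home is a hub may receive more than one unit, with diminishing returns. A facility that serves many such clients can then absorb a path by adjusting its service slightly. Lemma~\ref{lem:home} shows that this change of rules is cheap.

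One obstruction remains, namely a small part of the graph in which the optimum uses many facilities. If such a part matters, then it is also busy in the local optimum. We turn the busy parts into hubs and start again, and show that a bounded number of restarts suffices.

\subsection{Detailed explanation}

Let $\eta>0$ be sufficiently small in terms of $d$ and the desired accuracy $\varepsilon$, with $L=1/\eta$ an integer. Put $\Delta=d+d/\eta$, and let $d'$ be an integer that satisfies Theorem~\ref{thm:sep}(2) for $\C_{\Delta+1}$.

\paragraph{The core}
Suppose that $q$ facilities outside $A_0$ are each adjacent to clients with more than $2d$ different homes. Contracting each set $\{a\}\cup B_a$ shows that $2dq\leq d(k+q)$, so $q\leq k$. The \emph{core} $P$ consists of $A_0$ and the sites of these facilities. Thus $|P|\leq3k$. Facilities outside $P$ are \emph{outer}.

Let $\Gamma$ be the graph on $P$ that joins $a$ and $a'$ if $a$ has a neighbour in $B_{a'}$, or if some outer facility has neighbours in both $B_a$ and $B_{a'}$. Represent $a$ by the set consisting of $a$, $B_a$ and the outer neighbours of $B_a$. This shows that $\Gamma\in\C_{2d}$.

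\paragraph{Constants}
Put $g_0=1$. For $i=1,\ldots,L+1$, define the following in the order given.
\begin{itemize}
\item $K_i=10g_{i-1}/\eta^3$.
\item $r_i$ is the region size in Theorem~\ref{thm:sep}(3) for the class $\C_{2d}$ and accuracy $\eta^3/(6K_i)$.
\item $J_i=8dK_i/\eta$, \quad $Q_i=8d'r_iJ_iK_i/\eta^3$, \quad $T_i=K_iQ_i/\eta$, \quad $\omega_i=2T_i(K_i/\eta+2)$.
\item $g_i\geq K_i$ is an integer such that $\eta g_i$ is at least the region size for the class $(\C_2)_{\omega_i}$ and accuracy $\eta$.
\end{itemize}
These numbers depend only on $\C$ and $\eta$.

\paragraph{Hubs and zones}
For a function $\lev\colon P\to\{0,\ldots,L\}$, put $H_i=\{a:\lev(a)\geq i\}$. The elements of $H=H_1$ are the \emph{hubs}, and the \emph{weight} of a hub is $K(a)=K_{\lev(a)}$. We call $\lev$ \emph{admissible} if
\[
\sum_{a\in H}K(a)\leq\eta^2k
\]
and, for $1\leq i\leq L$, each component of $\Gamma-H_i$ has at most $r_i$ vertices.

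For each $i$, Theorem~\ref{thm:sep}(3) gives a set of at most $\eta^3k/(2K_i)$ vertices whose deletion from $\Gamma$ leaves components of at most $r_i$ vertices. The \emph{initial} level of $a$ is the largest $i\leq L$ whose set contains $a$, or $0$ if there is none. This function is admissible, with total weight at most $\eta^2k/2$.

A \emph{proper $i$-zone} consists of a component of $\Gamma-H_i$, together with the outer facilities that are adjacent to a client whose home is in that component. By the definition of $\Gamma$, these sets are disjoint. Every remaining outer facility is an $i$-zone by itself. So the $i$-zones partition $R\setminus H_i$.

\begin{claim}\label{cl:cross}
If a client $b$ is adjacent to facilities in two different $i$-zones, then $h(b)\in H_i$.
\end{claim}

\begin{proof}
If $h(b)\notin H_i$, then every neighbour of $b$ outside $H_i$ lies in the zone of $h(b)$.
\end{proof}

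\paragraph{The potential}
A client is \emph{soft} if its home is a hub. For a service $x$, let $t_b=\sum_{v\neq h(b)}x_{vb}$. Define
\[
\rho(t)=\begin{cases}t&\text{if }t\leq1-\eta,\\[2pt] 1-\dfrac{\eta^2}{t-1+2\eta}&\text{if }t\geq1-\eta.\end{cases}
\]
This function is concave, strictly increasing and continuously differentiable, with $\rho(t)\leq t$ and $\rho(t)<1$. For $t>1-\eta$ we have $|(\ln\rho')'(t)|=2/(t-1+2\eta)\leq2/(\eta\max(1,t))$. Hence
\begin{equation}\label{eq:smooth}
|t'-t|\leq2\eta^2\max(1,t)\quad\Longrightarrow\quad e^{-8\eta}\leq\rho'(t')/\rho'(t)\leq e^{8\eta}.
\end{equation}

Let $S\supseteq H$ be a union of sites. A service $x$ on $S$ is \emph{valid} if
\begin{itemize}
\item[(V1)] $x_{h(b)b}\geq1-\rho(t_b)$ for every soft client $b$, and every other client receives exactly $1$;
\item[(V2)] $\load_x(v)\leq c(v)$ for every $v\notin H$;
\item[(V3)] every hub $a$ has positive \emph{slack} $s_a=c(a)+\frac1{2n}-\load_x(a)$.
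\end{itemize}
Put
\[
\cost(S)=|S|+\sqrt\eta\,|S\setminus P|,\qquad
\Phi(S)=\cost(S)+\min_{x\text{ valid}}\ \sum_{a\in H}K(a)\ln\frac{2n}{s_a},
\]
with $\Phi(S)=\infty$ if there is no valid service. We call the sum the \emph{barrier}. Its terms are non-negative and tend to infinity as $s_a\to0$, so the minimum is attained. A minimizer has equality in (V1). If $\Phi(S)<\infty$, then $S$ is a solution, by Lemma~\ref{lem:hall}. A site has cost at most $4$.

\paragraph{Local search}
A union of sites $A\supseteq H$ with $\Phi(A)<\infty$ is a \emph{local optimum} if $\Phi(S)\geq\Phi(A)-\eta$ for each union of sites $S\supseteq H$ that differs from $A$ in at most $g_L$ facilities.

\begin{claim}\label{cl:compute}
For an admissible level function, a local optimum can be found in polynomial time.
\end{claim}

\begin{proof}
Start with the sites that meet $A_0\cup H$. The assignment $h$ is a valid service, so the potential is at most $\Phi_0=2n+n\ln(4n^2)$.

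To evaluate $\Phi(S)$, substitute $x_{h(b)b}=1-\rho(t_b)$ for the soft clients. The remaining constraints in (V1) and (V2), with the implied bounds $0\leq x_{vb}\leq n+1$, define a rational polytope. The slacks are concave Lipschitz functions. Choose $s_0>0$ of polynomial bit length with $\ln(2n/s_0)>\Phi_0+1$, and for $s<s_0$ replace $\ln(2n/s)$ by its tangent at $s_0$. This does not change $\min(\Phi(S),\Phi_0+1)$. The objective is now convex, with a Lipschitz constant of polynomial bit length. So the ellipsoid method \cite{GLS} finds this value up to an error $\eta/10$ in polynomial time.

Try all permitted changes, and accept one if it lowers the computed value by at least $\eta/2$. Each accepted change lowers $\Phi$ by at least $\eta/4$, and $\Phi\geq0$. When none is accepted, we have a local optimum.
\end{proof}

\paragraph{Crowded zones}
Let $A$ be a local optimum. A client is \emph{popular} if it has more than $\Delta$ neighbours in $A$. If there are $q$ popular clients, then $\Delta q\leq d(q+|A|)$, so $q\leq\eta|A|$.

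Let $D_A$ be the graph on $A$ that joins $u$ and $v$ if they are adjacent to a common client that is not popular, or if $u$ has a neighbour in $B_v$. Represent $v$ by the set consisting of $v$, $B_v$ and the clients adjacent to $v$ that are not popular. This shows that $D_A\in\C_{\Delta+1}$.

For $Z\subseteq R$, let $\deg_A(Z)$ be the sum of the degrees in $D_A$ of the vertices of $Z\cap A$. A proper $i$-zone $Z$ is \emph{crowded} if $\deg_A(Z)\geq Q_i$. Let $C_i$ be the union of the crowded $i$-zones. To \emph{promote at level $i$} is to raise the level of every vertex of $C_i\cap P$ to $i$.

For the analysis only, given a solution $A^*$ with assignment $f$, let $\deg^*(Z)$ be the sum of the degrees in $D[A^*\cup P]$ of the vertices of $Z\cap(A^*\cup P)$. If $|A^*|\leq k$, then $\deg^*(R)\leq8dk$.

The next lemma is the main estimate. We prove it in Section~\ref{sec:analysis}.

\begin{lemma}\label{lem:key}
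Let $A$ be a local optimum for an admissible level function, and put $N=|A|+k$.
\begin{enumerate}
\item $\cost(A)\leq k+O(\eta N)$.
\item For every solution $A^*$ with $|A^*|\leq k$ and every assignment $f$ of it, there is an $i\in\{1,\ldots,L\}$ with
\[
\cost(A)\leq\cost(A^*)+4|A\setminus P|+4K_i\deg^*(C_i)+O(\eta N).
\]
\end{enumerate}
\end{lemma}

As $\eta$ is small, the first part gives $|A|\leq2k$.

\paragraph{Overall procedure}
Begin with the initial level function, and proceed recursively. Compute a local optimum $A$. If $|A|<k$, output $A$. Otherwise branch: for each $i\leq L$ such that the current branch has made fewer than $J_i$ promotions at level $i$, promote at level $i$ and recurse.

\begin{claim}
All level functions that occur are admissible.
\end{claim}

\begin{proof}
We use induction along a branch. Promotions only shrink components. As $|A|\leq2k$, there are at most $4d'k/Q_i$ crowded $i$-zones, each with at most $r_i$ core vertices. All promotions at level $i$ together thus add weight at most $J_iK_ir_i\cdot4d'k/Q_i=\eta^3k/2$. The sum over $i$ is at most $\eta^2k/2$.
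\end{proof}

\begin{claim}\label{cl:success}
If there is a solution $A^*$ with $|A^*|\leq(1-\varepsilon)k$, then some branch outputs a solution of size less than $k$.
\end{claim}

\begin{proof}
Fix $A^*$ and its assignment, and hence the function $\deg^*$. Consider a call with $|A|\geq k$. By Lemma~\ref{lem:key}(1), $\sqrt\eta\,|A\setminus P|=\cost(A)-|A|\leq O(\eta k)$. So Lemma~\ref{lem:key}(2) gives an $i$ with
\[
k\leq(1-\varepsilon)k+O(\sqrt\eta\,k)+4K_i\deg^*(C_i).
\]
As $\eta$ is small, $\deg^*(C_i)>\eta k/K_i$. Follow the branch that promotes at this level.

After the promotion, the core vertices of $C_i$ lie in $H_i$. So do the homes of all clients adjacent to its outer vertices. Hence no vertex of $C_i$ ever lies in a proper $i$-zone again. For fixed $i$, the sets $C_i$ chosen along our branch are therefore disjoint. Since $\deg^*(R)\leq8dk$, there are fewer than $8dK_i/\eta=J_i$ of them. So the branch we want to follow is always available. It is finite, and hence it reaches a call with $|A|<k$.
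\end{proof}

\paragraph{Wrap-up}
The recursion tree has a size that depends only on $\C$ and $\eta$, and each call takes polynomial time by Claim~\ref{cl:compute}. Start with $A_0=R$, and repeat the procedure for as long as it finds a smaller solution. After at most $n$ rounds it fails, and by Claim~\ref{cl:success} the last solution is within a factor $1/(1-\varepsilon)$ of the optimum. Subject to Lemma~\ref{lem:key}, we have shown the following result, which implies Theorem~\ref{thm:main} by Lemma~\ref{lem:reduce}.

\begin{theorem}
\textsc{Paired Capacitated Cover} has a deterministic PTAS on every class of graphs with strongly sublinear separators.
\end{theorem}

\section{The quality of a local optimum}\label{sec:analysis}

In this section, we prove Lemma~\ref{lem:key}. We treat both parts at once. For the first part, take $A^*=A_0$ and $f=h$.

Let $x$ be a service that attains $\Phi(A)$. The symbols $t_b$ and $s_a$ refer to $x$. Apply Lemma~\ref{lem:home} to the hubs $H$ and the set $B'$ of popular clients. We obtain $A^+$ and $z$ with
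\begin{equation}\label{eq:plus}
\cost(A^+)\leq\cost(A^*)+O(\eta N),\qquad|A^+|\leq4k.
\end{equation}
Since $\rho(t)=t$ for $t\leq1-\eta$, the service $z$ satisfies (V1) with equality, as does $x$. Put $X=A\setminus A^+$ and $Y=A^+\setminus A$. Both are unions of sites without hubs. We will construct exchanges of bounded size that together close most sites of $X$, and open most sites of $Y$ only once.

\subsection{Decomposing the difference}

\paragraph{Transfers and arcs}
Fix a client $b$, and consider the differences $z_{vb}-x_{vb}$. Among the facilities $v\neq h(b)$, match decreases with increases of equal amount for as long as possible. The unmatched changes all have the same sign. If there are any, then by equality in (V1) the service from $h(b)$ changes with the opposite sign, and we divide that change among them proportionally. If there are none, the service from $h(b)$ does not change.

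This writes $z-x$ as a sum of \emph{transfers}. Each lowers one coordinate $x_{ub}$ and raises one coordinate $x_{vb}$, possibly by a different amount. Here $u\in A$, $v\in A^+$ and $v\in\{f(b),h(b)\}$. If $b$ is popular, then $v=h(b)$.

Merge all transfers from $u$ to $v$ into an \emph{arc} $e=uv$, with vector $\tau_e$. It lowers the load of $u$ by some $\alpha_e>0$, and raises that of $v$ by some $\beta_e>0$. Each arc is an edge of $D[A\cup A^+]$, so there are $O(N)$ arcs. An arc with both ends in $A$ is also an edge of $D_A$.

\begin{claim}\label{cl:partial}
If $0\leq\lambda_e\leq1$ for all arcs, then $x+\sum_e\lambda_e\tau_e$ lies coordinatewise between $x$ and $z$, and satisfies \textup{(V1)}.
\end{claim}

\begin{proof}
All transfers change a given coordinate in the same direction, and likewise a given sum $t_b$. For each client, the pair $(t_b,x_{h(b)b})$ moves along the segment between its values in $x$ and in $z$. Condition (V1) is convex in this pair.
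\end{proof}

\paragraph{Strands}
Put $\Lambda_v=\load_z(v)-\load_x(v)$. Take a variable $\lambda_e$ for each arc, and a variable $\lambda_v$ for each facility with $\Lambda_v\neq0$. Consider the equations
\begin{equation}\label{eq:balance}
\sum_{e\text{ into }v}\beta_e\lambda_e-\sum_{e\text{ out of }v}\alpha_e\lambda_e=\Lambda_v\lambda_v\qquad(v\in A\cup A^+),
\end{equation}
where the right side is $0$ if $\Lambda_v=0$. The all-ones vector is a solution. By Carath\'eodory's theorem, it is a sum of $m=O(N)$ vectors on extreme rays of the cone of non-negative solutions. We call these vectors \emph{strands}.

\begin{claim}\label{cl:strand}
A strand uses at most two variables $\lambda_v$. If it uses two, then its arcs form a directed path between these two facilities, from one with $\Lambda_v<0$ to one with $\Lambda_v>0$.
\end{claim}

\begin{proof}
Suppose the strand involves $q$ facilities. The solutions of \eqref{eq:balance} on its support form a space of dimension one. So it uses at most $q+1$ variables, and its arcs connect the $q$ facilities. Hence it uses at most two variables $\lambda_v$, and if it uses two, its arcs form a tree. Every equation that is involved needs terms of both signs. So each leaf carries a variable $\lambda_v$, the tree is a path, and each inner vertex has one incoming and one outgoing arc.
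\end{proof}

No arc enters $X$ and no arc leaves $Y$. So a strand with an arc at $v\in X\cup Y$ uses $\lambda_v$. If a strand uses $\lambda_v$ with $v\in X$, we call the site of $v$ its \emph{owner}. By Claim~\ref{cl:strand}, the owner is unique. We ignore strands without an owner from now on. A strand that meets $Y$ is then a path from $X$ to $Y$, and we call it a \emph{link}. The inner vertices of a link lie in $A\cap A^+$.

In several steps below, we \emph{discard} sites of $X$. A site is always discarded with all strands that it owns. What is not discarded \emph{survives}. The first two steps are the following.
\begin{itemize}
\item[(D1)] Discard the sites that own more than $1/\eta$ strands.
\item[(D2)] For each hub $a$, if $n_a$ strands use $\lambda_a$, discard the owners of the $\lceil\eta n_a\rceil$ strands with the largest values of $\lambda_a$.
\end{itemize}
This discards at most $2\eta m+|H|=O(\eta N)$ sites. If a strand uses $\lambda_a$ for a hub $a$, then $0<\Lambda_a\leq s_a$. So the surviving strands together raise the load of $a$ by at most $(1-\eta)s_a$.

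\subsection{Choosing a level}

An arc is \emph{$j$-crossing} if its ends lie in different $j$-zones. We give each link a level and, if the level is positive, a \emph{relay} among its inner vertices. For $j=L,L-1,\ldots,1$, do the following.
\begin{enumerate}
\item Each link that has no level yet and meets $H_j$ gets level $j$. Its relay is one of its vertices in $H_j$.
\item While there is a facility $v$ such that at least $K_j$ links without a level have $v$ as an inner vertex and leave it by a $j$-crossing arc, give these links level $j$ and relay $v$.
\end{enumerate}
The remaining links get level $0$. Fix $i\in\{1,\ldots,L\}$ such that at most $m/L=\eta m$ links have level $i$.
\begin{itemize}
\item[(D3)] Discard the owners of the links of level $i$.
\end{itemize}
Links of level below $i$ are \emph{local}, and links of level above $i$ are \emph{long}. From here on, zones and crossing arcs are those of level $i$.

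\paragraph{Local links}
A local link avoids $H_i$. Moreover,
\begin{equation}\label{eq:few}
\parbox{0.85\textwidth}{for each facility $v$, fewer than $K_i$ local links have $v$ as an inner vertex and leave it by a crossing arc.}
\end{equation}
A zone is \emph{dense} if it contains more than $T_i$ vertices of $A^*\cup P$. Dense zones are proper. A site is \emph{blocked} if it owns a local link with an inner vertex in a dense zone. Let $\nu$ be the number of blocked sites.

\begin{claim}\label{cl:blocked}
If $A^*=A_0$, then $\nu=0$. In general, $\nu\leq|A\setminus P|+K_i\deg^*(C_i)+4\eta k$.
\end{claim}

\begin{proof}
A zone has at most $r_i\leq T_i$ vertices in $P$, which gives the first statement.

At most $|A\setminus P|$ blocked sites lie outside $P$. For a blocked site in $P$, choose a link that blocks it. Let $v$ be its first inner vertex in a dense zone $Z$, let $u$ precede $v$, and charge the site to the arc $uv$. Either $u$ is the first vertex of the link, or $u$ is an inner vertex and $uv$ is crossing. By \eqref{eq:few}, each arc is charged at most $K_i$ times. In both cases, $u$ and $v$ lie in $A$ and in $A^*\cup P$. So the charge to arcs ending in $Z$ is at most $K_i\min(\deg_A(Z),\deg^*(Z))$.

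The crowded zones thus receive at most $K_i\deg^*(C_i)$ in total. There are at most $4k/T_i$ dense zones, and each that is not crowded receives at most $K_iQ_i=\eta T_i$.
\end{proof}

\begin{itemize}
\item[(D4)] Discard the blocked sites.
\item[(D5)] Discard the owners of the local links that leave more than $K_i/\eta$ of their inner vertices by a crossing arc.
\end{itemize}
By \eqref{eq:few}, step (D5) discards at most $\eta|A^+|\leq4\eta k$ sites.

The \emph{exchange graph} has the sites of $Y$ and the surviving sites of $X$ as vertices. Two sites are adjacent if a surviving local link joins them.

\begin{claim}\label{cl:exchange}
The exchange graph is an $\omega_i$-packing of $D$.
\end{claim}

\begin{proof}
Represent a site of $X$ by itself. Represent a site of $Y$ by itself together with the inner vertices of the surviving local links that end in it. These sets are connected in $D$, and the sets of adjacent sites are joined by an edge.

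The inner vertices of such a link form at most $K_i/\eta+1$ runs, each in a zone that is not dense. So there are at most $(K_i/\eta+1)T_i$ of them, which bounds the radius.

Let $v$ be an inner vertex of such a link, in the zone $Z$. A surviving local link through $v$ either ends in $Z$, or leaves one of its inner vertices in $Z$ by a crossing arc. There are at most $T_i$ possible ends in $Z$, and by \eqref{eq:few} at most $K_iT_i$ links of the second kind. So $v$ lies in at most $(K_i+1)T_i\leq\omega_i$ sets.
\end{proof}

\paragraph{Long links}
Split each long link $\pi$ at its relay $v$ into a \emph{head} and a \emph{tail}. The head keeps the variables before $v$, and the tail those after $v$. By \eqref{eq:balance}, the head raises the load of $v$ by the same amount as the tail lowers it. We call this amount the \emph{volume} $w(\pi)$.

A relay of a long link is \emph{soft} if it is not in $H_{i+1}$. Each soft relay was chosen by the second rule, so there are at most $m/K_{i+1}$ of them. For a soft relay $v$, put
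\[
U_v=\{b: h(b)\in H_{i+1},\ x_{vb}>0\},\qquad\sigma_v=\sum_{b\in U_v}x_{vb}.
\]
A long link with relay $v$ leaves $v$ by an arc that is $j$-crossing for some $j>i$. By Claim~\ref{cl:cross}, this arc only lowers the service of $v$ to clients in $U_v$. So these links have total volume at most $\sigma_v$.
\begin{itemize}
\item[(D6)] Discard the owners of the long links that have a soft relay $v$ and volume above $\eta^2\sigma_v/(2g_i)$.
\end{itemize}
This discards at most $(2g_i/\eta^2)\cdot m/K_{i+1}\leq\eta m$ sites.

We give each $a\in H_{i+1}$ the \emph{price} $p_a=K(a)/s_a$. The next claim defines the price of a soft relay.

\begin{claim}\label{cl:price}
For a soft relay $v$, the number $p_v=p_{h(b)}\,\rho'(t_b)$ is the same for all $b\in U_v$.
\end{claim}

\begin{proof}
Let $b,b'\in U_v$. Move an amount $\theta$ of the service of $v$ from $b$ to $b'$, and adjust the service from their homes so as to keep equality in (V1). The result is valid for small $\theta$ of either sign. At $\theta=0$, the derivative of the barrier is $p_{h(b)}\rho'(t_b)-p_{h(b')}\rho'(t_{b'})$. It vanishes because $x$ is a minimizer.
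\end{proof}

The \emph{value} of a long link $\pi$ with relay $v$, and also of its head and of its tail, is $p_vw(\pi)$.

\subsection{Forming the exchanges}

\paragraph{Groups}
By Claim~\ref{cl:exchange}, we can apply Theorem~\ref{thm:sep}(3) to the exchange graph, with accuracy $\eta$ and regions of at most $\eta g_i$ sites.
\begin{itemize}
\item[(D7)] Discard the sites of $X$ that lie in several regions.
\end{itemize}
This discards $O(\eta N)$ sites. Each region gives a \emph{group} $(X_j,Y_j,M_j)$. Here $X_j$ is the union of its surviving sites in $X$, and $Y_j$ is the union of its sites in $Y$. The set $M_j$ contains the strands owned by $X_j$, with each long link replaced by its head. All local links in $M_j$ end in $Y_j$.

It remains to place the tails. For each site of $Y$, divide the surviving tails that end there into batches of exactly $1/\eta$ tails, and a remainder of fewer. Add the remainder to the group of one region that contains the site. Each batch becomes a new group, in which $X_j$ is empty and $Y_j$ is the site.

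There are $O(N)$ groups. Each has $|M_j|\leq g_i$ and $|X_j\cup Y_j|\leq g_i$. There are at most $\eta m$ batches, so
\begin{equation}\label{eq:Y}
\sum_j\cost(Y_j)\leq\cost(Y)+O(\eta N).
\end{equation}

\paragraph{Bad groups}
For a set $M$ of strands, heads and tails, let $\lambda^M$ be their sum. Put $x^M=x+\sum_e\lambda^M_e\tau_e$, with corresponding sums $t^M_b$. For a soft relay $v$, say that $M$ \emph{disturbs} $b\in U_v$ if
\[
|t^M_b-t_b|>\eta^2\max(1,t_b)\qquad\text{or}\qquad x^M_{vb}<x_{vb}/2.
\]
Call $M$ \emph{bad} if, for some soft relay $v$, the disturbed clients contribute more than half of $\sigma_v$.

All groups change $t_b$ in the same direction, and together by at most $\max(1,t_b)$. All groups change $x_{vb}$ in the same direction, and together they lower it by at most $x_{vb}$. So at most $\eta^{-2}+1\leq2\eta^{-2}$ groups disturb a given $b\in U_v$. By averaging, at most $4\eta^{-2}$ groups are bad on account of $v$.
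\begin{itemize}
\item[(D8)] For each group with $M_j$ bad, discard the owners of all members of $M_j$.
\end{itemize}
This discards at most $g_i\cdot4\eta^{-2}\cdot m/K_{i+1}\leq\eta m$ sites. We remove these sites, and their strands, heads and tails, from all groups. Removing members, or scaling them down, cannot make a set bad. So now no group is bad. In total, we have discarded $\nu+O(\eta N)$ sites.

\paragraph{The effect of one group}
Let $M$ be as above. For a relay $v$, let $e_v(M)$ be the total volume of the heads in $M$ with relay $v$, minus that of the tails in $M$ with relay $v$. For other facilities, put $e_v(M)=0$. Then
\begin{equation}\label{eq:load}
\load_{x^M}(v)=\load_x(v)+\Lambda_v\lambda^M_v+e_v(M).
\end{equation}
Let $\|M\|$ be the total value of the heads and tails in $M$, so that $\sum_vp_v|e_v(M)|\leq\|M\|$. For a hub $a$, put $\varphi_a(M)=\Lambda_a\lambda^M_a/s_a\geq0$. By (D2),
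\begin{equation}\label{eq:phi}
\sum_j\varphi_a(M_j)\leq1-\eta.
\end{equation}

\begin{claim}\label{cl:move}
Let $(X',Y',M)$ be a group. Alternatively, let $M$ consist of one surviving tail scaled by a factor in $(0,1]$, with $X'=\emptyset$ and $Y'$ the site where the tail ends. If $\|M\|\leq5g_i$, then
\[
\cost(X')\leq\cost(Y')+\eta+\sum_vp_ve_v(M)+O(\eta)\|M\|+\frac2\eta\sum_{a\in H}K(a)\varphi_a(M).
\]
\end{claim}

\begin{proof}
We construct a valid service on $S=(A\setminus X')\cup Y'$. We omit $M$ from $e_v$ and $\varphi_a$.

By Claim~\ref{cl:partial}, $x^M$ satisfies (V1). By \eqref{eq:load}, the facilities of $X'$ have load zero, since all their strands or heads are in $M$. Hence $x^M$ is a service on $S$. Without the term $e_v$, the right side of \eqref{eq:load} lies between $\load_x(v)$ and $\load_z(v)$. We remove this term at the soft relays.

For a soft relay $v$, let $U'_v\subseteq U_v$ be the set of undisturbed clients, and put $\sigma'_v=\sum_{b\in U'_v}x_{vb}\geq\sigma_v/2$. By (D6), $|e_v|\leq\eta^2\sigma_v/2\leq\eta^2\sigma'_v$. Put
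\[
x'_{vb}=x^M_{vb}-e_v\,x_{vb}/\sigma'_v\qquad(b\in U'_v).
\]
These numbers are non-negative, because $x^M_{vb}\geq x_{vb}/2$. The load of $v$ drops by exactly $e_v$. Do this at all soft relays. For each affected client, let $t'_b$ be the new sum, and lower the service from its home by $\rho(t'_b)-\rho(t^M_b)$. Leave all other coordinates of $x^M$ unchanged. The resulting service $x'$ satisfies (V1) and (V2).

An affected client has $|t^M_b-t_b|\leq\eta^2\max(1,t_b)$ and $|t'_b-t^M_b|\leq\eta^2t_b$. By \eqref{eq:smooth} and the mean value theorem,
\[
\rho(t'_b)-\rho(t^M_b)=\xi_b\,\rho'(t_b)\,(t'_b-t^M_b)\qquad\text{with }e^{-8\eta}\leq\xi_b\leq e^{8\eta}.
\]
So the slack of a hub $a$ under $x'$ is $s_a(1-\varphi_a-\gamma_a)$, where $\gamma_a=0$ for $a\notin H_{i+1}$, and otherwise
\[
s_a\gamma_a=e_a+\sum_{v\text{ soft relay}}\ \sum_{b\in U'_v\cap B_a}\xi_b\,\rho'(t_b)\,\frac{e_vx_{vb}}{\sigma'_v}.
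\]
Multiply by $p_a$, sum over $a$, and use Claim~\ref{cl:price}. This gives
\begin{equation}\label{eq:gamma}
\sum_aK(a)\gamma_a\leq\sum_vp_ve_v+O(\eta)\|M\|,\qquad\sum_aK(a)|\gamma_a|\leq2\|M\|.
\end{equation}
In particular, $|\gamma_a|\leq10g_i/K_{i+1}=\eta^3$. As $\varphi_a\leq1-\eta$, all slacks are positive. So $x'$ is valid.

Put $y=\gamma_a/(1-\varphi_a)$. Then $|y|\leq\eta^2$, $y\leq\gamma_a+\eta^2\varphi_a$ and $y^2\leq\eta|\gamma_a|$. Hence
\[
-\ln(1-\varphi_a-\gamma_a)=-\ln(1-\varphi_a)-\ln(1-y)\leq\frac{\varphi_a}\eta+y+y^2\leq\frac{2\varphi_a}\eta+\gamma_a+\eta|\gamma_a|.
\]
With \eqref{eq:gamma}, this shows that the barrier grows by at most the last three terms in the claim. Finally, $S$ contains $H$ and differs from $A$ in at most $g_i\leq g_L$ facilities, so $\Phi(S)\geq\Phi(A)-\eta$.
\end{proof}

\begin{claim}\label{cl:value}
Every surviving long link has value at most $5$.
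\end{claim}

\begin{proof}
Otherwise, scale its tail to value exactly $5$, and apply Claim~\ref{cl:move}. All $\varphi_a$ vanish, and we obtain $0\leq4+\eta-5+O(\eta)$. This is false for small $\eta$.
\end{proof}

\paragraph{Summing up}
We can now finish the proof of Lemma~\ref{lem:key}. By Claim~\ref{cl:value}, each group has $\|M_j\|\leq5g_i$, and $\sum_j\|M_j\|\leq10m$. Add the inequalities of Claim~\ref{cl:move} over all $O(N)$ groups. Each surviving long link contributes its head once and its tail once, so the terms $p_ve_v(M_j)$ cancel. By \eqref{eq:phi} and admissibility, the terms with $\varphi_a$ add up to at most $2\eta k$. Using \eqref{eq:Y}, we find
\[
\sum_j\cost(X_j)\leq\cost(Y)+O(\eta N).
\]
Add the cost of the discarded sites and of $A\cap A^+$ to both sides, and use \eqref{eq:plus}. This yields
\[
\cost(A)\leq\cost(A^*)+4\nu+O(\eta N).
\]
Both parts of Lemma~\ref{lem:key} now follow from Claim~\ref{cl:blocked}. \qed

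\section{Hardness results}\label{sec:hardness}

In this section, we prove Theorem~\ref{thm:limits}. Both constructions pass capacity along a long chain, by iterating the gadget that \cite{BCW} uses for subdivided edges. The class consists of all subgraphs of the graphs below. We show that those with $n$ vertices have treewidth at most $\sqrt n+8$, and hence separators of size $O(\sqrt n)$.

\subsection{Ordinary local search fails}

Take a bipartite graph $F$ of girth above $2g$, with sides $U$ and $W$ whose vertices have degrees $3$ and $6$, respectively. Such graphs exist \cite{FLSUW}. Put $q=|E(F)|=6|W|=3|U|$ and $M=60q$.

Each vertex $v$ of $F$ gives $M$ facilities $v_1,\ldots,v_M$ of capacity $6$, its \emph{copies}. Each edge $uw$ gives a \emph{chain}, with sets $E_0,\ldots,E_q$ of $M$ clients each, and facilities $y_1,\ldots,y_q$. Facility $y_s$ has capacity $M+1$, and is adjacent to $E_{s-1}\cup E_s$ and to one private client. The $j$-th client of $E_0$ is adjacent to $u_j$, and the $j$-th client of $E_q$ is adjacent to $w_j$.

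Every solution contains all $q^2=M|W|/10$ chain facilities. Each chain then lacks $M$ units of capacity, which can be supplied from its two ends in any proportion. So a set that contains the chain facilities and $n_v$ copies of each $v$ is a solution if and only if $n_u+n_w\geq M$ for all $uw\in E(F)$. Taking all copies of $U$ gives size $2.1M|W|$, and taking all copies of $W$ gives size $1.1M|W|$.

Consider a change of at most $g$ vertices that turns the first solution into another solution. Let $U_s$ be the set of vertices of $U$ that lose at least $s$ copies, for $s\geq1$. Each neighbour of $U_s$ must gain at least $s$ copies. As $|U_s|\leq g$, the $3|U_s|$ edges at $U_s$ form a forest, so $U_s$ has at least $2|U_s|$ neighbours. Summing over $s$ shows that the change is no improvement.

In a subgraph with $n$ vertices, at most $\min(q,n/q)\leq\sqrt n$ chains keep all their facilities. Delete one facility from each of them. Every component now contains copies of at most one vertex of $F$. After deleting the at most six chain facilities nearest to these copies, it consists of stars and parts of chains, which have treewidth at most $2$. This gives the bound on the treewidth.

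\subsection{Vertex weights make the problem hard}

Take an instance of \textsc{Set Cover} with $q$ incidences. The elements become clients. Each set becomes a facility of weight $1$ and capacity $q$. Replace each incidence between a set $v$ and an element $b$ by a path $v,b_1,y_1,\ldots,b_q,y_q,b$. Here the $b_s$ are new clients, and the $y_s$ are new facilities of weight $0$ and capacity $1$.

Facility $y_q$ can serve $b$ if and only if $v$ serves $b_1$. So the minimum weight of a solution equals the minimum size of a set cover. The latter is NP-hard to approximate within any constant factor \cite{DS}. In a subgraph with $n$ vertices, at most $\sqrt n$ of the paths are complete, and deleting one vertex from each leaves a forest. This completes the proof of Theorem~\ref{thm:limits}. \qed

\section{Conclusion}

We showed that domination and covering problems with arbitrary hard capacities have approximation schemes on all classes with strongly sublinear separators. We end with some open problems.

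\begin{enumerate}
\item The exponent of our running time results from $1/\eta$ nested applications of Theorem~\ref{thm:sep}, and is very large. Can it be made polynomial in $1/\varepsilon$ for each class?
\item The graphs of Section~\ref{sec:hardness} contain arbitrarily large complete minors. Is there a PTAS with vertex weights on graphs that exclude a fixed minor?
\item Our clients have unit demand, which we use in the first step of Lemma~\ref{lem:home}. Does Theorem~\ref{thm:main} hold for arbitrary demands that may be split between facilities?
\item Without capacities, the scheme of \cite{HQ} extends to domination at a fixed distance. Does this remain true with hard capacities?
\end{enumerate}

\end{document}
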